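\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,natbib}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cM}{\mathcal M}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\hR}{\hat R}
\newcommand{\hL}{\hat L}
\newcommand{\hmu}{\hat\mu}
\newcommand{\hpi}{\hat\pi}
\newcommand{\ep}{\eta^{\perp}}
\newcommand{\nh}[1]{\|#1\|_{\hR}}
\newcommand{\convW}{\xrightarrow{\;w\;}}

\title{Limit Laws for Entropic Martingale Transport:\\ Parametric Rates in Every Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

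\begin{document}
\maketitle

\begin{abstract}
We determine the sampling error of entropic martingale optimal transport for any number of dates, any dimension and any bounded measurable cost. Empirical marginals usually violate the convex order, and error bounds in Wasserstein distance deteriorate with the dimension. We show that, for irreducible compactly supported marginals with strictly nested convex hulls, it suffices to match the sample means. The empirical problem is then feasible with exponentially high probability, and its potentials converge at rate $n^{-1/2}$. Its value and the price of every bounded claim are asymptotically normal and efficient. The influence function of a price is the static part of the variance-optimal semi-static hedge of the claim. For unbounded marginals we give a penalized estimator of the value that is asymptotically normal under second moment conditions, and we show that square integrability of the static potentials is necessary for this rate. The results apply to martingale Schr\"odinger bridges and to entropic vector quantile regression.
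\end{abstract}

\section{Introduction}

Given probability measures $\mu=(\mu_1,\dots,\mu_K)$ on $\R^d$ and a cost $c$, martingale optimal transport minimizes $\int c\,d\pi$ over the set $\cM(\mu)$ of laws of martingales $(X_1,\dots,X_K)$ with $X_k\sim\mu_k$. The minimum is a model-independent bound on the price of the claim $c$ \citep{BHP,GHT}. Its entropic version is
\begin{equation}\label{eq:S}
S(\mu)=\inf_{\pi\in\cM(\mu)}\int c\,d\pi+\KL(\pi\mid R),\qquad R=\mu_1\otimes\dots\otimes\mu_K,
\end{equation}
where the regularization parameter has been absorbed into $c$. This problem can be solved by Sinkhorn-type algorithms \citep{DM,CCRW,KRW,BLS}. For $K=2$ and $c=0$ its optimizer is the \emph{martingale Schr\"odinger bridge} of \citet{NW}, a canonical model calibrated to the marginals \citep{BBBL}.

In computations the marginals are often replaced by samples, and two difficulties appear. The first is \emph{feasibility}. By the theorem of \citet{Str}, $\cM(\mu)$ is nonempty only if the marginals increase in convex order, which fails as soon as two sample means differ. The second is \emph{accuracy}. For $d\ge2$ the value is not continuous in the marginals \citep{BJ}, even with the entropy term \citep{CXZ}. Relaxed problems are stable in Wasserstein distance, but $n$ samples from a density are at distance at least of order $n^{-1/d}$ from it.

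Without the martingale constraint, entropic transport can be estimated at rate $n^{-1/2}$ with Gaussian limits in every dimension \citep{RS,GH}. To our knowledge, it has been open whether the same holds for \eqref{eq:S}. We answer this affirmatively.

We work in a slightly wider setting. Let $\mu_k$ be a law on a Polish space $\Omega_k$, let $s_k:\Omega_k\to\R^d$ be measurable, and put
\[
\bar s_k=s_k-\mu_k(s_k),\qquad \Delta_k(x)=\bar s_{k+1}(x_{k+1})-\bar s_k(x_k).
\]
From now on $\cM(\mu)$ is the set of couplings $\pi$ of $\mu$ such that $\E_\pi[\Delta_k\mid x_1,\dots,x_k]=0$ for all $k<K$. If $s_k=\mathrm{id}$ and the means agree, this is the set above. Let $\nu_k$ be the law of $\bar s_k$, and let $\cC_k$ be the convex hull of its support.

\medskip\noindent\textbf{Assumption (I).} \emph{The maps $s_k$ and the cost $c$ are bounded and measurable. For each $k<K$ we have $\cC_k\subset\operatorname{int}\cC_{k+1}$, and $(\nu_k,\nu_{k+1})$ is irreducible: whenever $\nu_k(A)\nu_{k+1}(B)>0$, some martingale coupling of the two laws charges $A\times B$.}
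\medskip

Let $\hmu_k$ be the empirical measure of $n_k$ i.i.d.\ draws from $\mu_k$, the $K$ samples being independent. Throughout, $n=\min_kn_k$ and $n/n_k\to\lambda_k\in(0,1]$ as $n\to\infty$. Our estimator is $S(\hmu)$, so each sample is centered at its own mean in the martingale constraint. It has no tuning parameter. Write $\pi$ and $\hpi$ for the optimizers of $S(\mu)$ and $S(\hmu)$.

\begin{Theorem}\label{thm:main}
Suppose that (I) holds, and let $\eta$ be bounded and measurable on $\Omega_1\times\dots\times\Omega_K$.
\begin{enumerate}
\item There are a constant $C$ and events $\cE_n$ with $\P(\cE_n)\ge1-Ce^{-n/C}$ on which $\cM(\hmu)\ne\emptyset$, and
\[
\E\Big[\big(|S(\hmu)-S(\mu)|^2+|\hpi(\eta)-\pi(\eta)|^2\big)\mathbf 1_{\cE_n}\Big]\le C/n .
\]
\item With the potentials $f_k$ of Proposition~\ref{prop:dual},
\[
\sqrt n\,\big(S(\hmu)-S(\mu)\big)\convW\cN(0,\sigma^2),\qquad \sigma^2=\sum_k\lambda_k\Var_{\mu_k}(f_k).
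\]
\item With the static positions $u_k$ of the variance-optimal hedge of $\eta$ in Lemma~\ref{lem:hedge},
\[
\sqrt n\,\big(\hpi(\eta)-\pi(\eta)\big)\convW\cN(0,\sigma^2(\eta)),\qquad \sigma^2(\eta)=\sum_k\lambda_k\Var_{\mu_k}(u_k).
\]
\end{enumerate}
\end{Theorem}

The marginals need no densities, and $c$ and $\eta$ may be discontinuous. Both variances can be estimated and are optimal (Proposition~\ref{prop:var}). Irreducibility cannot be dropped, since without it the empirical problem is infeasible at least half of the time (Proposition~\ref{prop:reducible}). The support condition can be replaced by moment conditions if one penalizes the dual problem, and one of these moment conditions is necessary (Theorem~\ref{thm:unbounded}). The constants depend on $\mu$, $K$, $d$ and $\|c\|_\infty$. We make no claim about vanishing regularization.

The proof first turns irreducibility into a quantitative property that samples inherit. This property bounds the dual solutions uniformly. We then linearize the dual problem in the $L^2$ norm of the empirical product measure and test the result against the hedge of $\eta$.

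\subsection{Summary of applications}
Section~\ref{sec:app} gives confidence intervals for path-dependent option prices under a calibrated model, parametric rates and limit laws for entropic vector quantile regression, and an explicit limit law for Gaussian marginals.

\subsection{Related works}
Earlier treatments of sampled marginals restore feasibility by changing the problem. \citet{ACJ} project the empirical measures onto the convex order. \citet{GO} relax the martingale constraint and obtain a rate for two marginals on the line, and \citet{ZBG} study a distributionally robust relaxation. \citet[Section~5]{DM} gives sampling rates conditional on Lipschitz bounds for the dual optimizers. The closest result for the entropic problem is due to \citet{CXZ}. For two marginals and Lipschitz costs they relax the second marginal, and they bound the change of the relaxed value by $O(W_2(\mu_1,\mu_1')^{2/3}+W_2(\mu_2,\mu_2'))$. They need no irreducibility, but for samples from densities this bound is no better than $n^{-2/(3d)}$, and it gives no limit law.

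Dual attainment for two marginals is known. See \citet{NW} on the line, and \citet{CMS} and \citet{KRW} for compact supports in $\R^d$. \citet{CXZ} derive it from the existence of a martingale coupling with density bounded above and below, a condition we also use. Proposition~\ref{prop:dual} is a version of these results for several dates and measurable costs, with the uniform constants that sampling requires.

For ordinary entropic transport with smooth costs, parametric rates and limit laws go back to \citet{Gen}, \citet{MN} and \citet{dB}. We use two techniques developed for bounded costs. One is the strong concavity argument of \citet{RS}, which Step~2 of Section~\ref{sec:lin} adapts. The other is the linearization in empirical $L^2$ norms of \citet{GH}, which reduces the error to $U$-statistics and avoids Donsker classes. Those papers rely on the a priori bounds for Sinkhorn potentials, which hold for all marginals and fail under a martingale constraint. \citet{GH} invert the linearized operator by a Neumann series. Here we solve one adjoint equation at the population level, which handles all dates at once.

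\subsection{Notation}
We write $[k]=\{1,\dots,k\}$, $x_I=(x_k)_{k\in I}$, $R_I=\bigotimes_{k\in I}\mu_k$ and $R_{-k}=R_{[K]\setminus\{k\}}$. The covariance matrix of $s_k$ is $\Sigma_k$. A hat marks an object built from $\hmu$. The norm of $L^q(R)$ is $\|\cdot\|_q$, and $\nh{\cdot}$ and $\langle\cdot,\cdot\rangle_{\hR}$ refer to $L^2(\hR)$. Any tuple made of one point from each sample has law $R$, so an identity that holds $R$-a.e.\ almost surely holds $\hR$-a.e. For bounded $h_k$ with $\mu_k(h_k)=0$, the \emph{tilt} $\mu^t$ has components $(1+th_k)\mu_k$. Constants $C$ may change from line to line and do not depend on $n$.

\section{Preliminaries}\label{sec:prelim}

This section collects the structural facts about \eqref{eq:S}. They are proved in Appendix~\ref{app:A}.

A \emph{portfolio} $\theta=(f,a)$ consists of static positions $f_k(x_k)\in\R$ for $k\le K$ and trading strategies $a_k(x_{[k]})\in\R^d$ for $k<K$. We regard it as one vector-valued function of $x$. Its payoff and price are
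\[
L\theta=\sum_{k\le K}f_k+\sum_{k<K}a_k\cdot\Delta_k,\qquad \mu[\theta]=\sum_{k\le K}\mu_k(f_k).
\]
For bounded $\theta$ and $\pi'\in\cM(\mu)$ we have $\pi'(L\theta)=\mu[\theta]$. A portfolio is \emph{null} if it is a sum of portfolios of the following two kinds, whose unlisted entries vanish:
\begin{itemize}
\item constants $f_k=\alpha_k$ with $\sum_k\alpha_k=0$;
\item $a_k=\beta$, $f_k=\beta\cdot\bar s_k$ and $f_{k+1}=-\beta\cdot\bar s_{k+1}$, for some $k<K$ and $\beta\in\R^d$.
\end{itemize}
Null portfolios have zero payoff and zero price. A portfolio is \emph{reduced} if $\mu_k(f_k)=0$ for $k\ge2$ and $R(a_k)=0$ for $k<K$. Every integrable portfolio is, in a unique way, the sum of a reduced and a null one.

We call $\mu$ \emph{$\kappa$-regular} if $|\bar s_k|\le1/\kappa$ for all $k$, and if for each $k<K$ we have $\Sigma_{k+1}\succeq\kappa I$ and there is a function $p_k(x_k,x_{k+1})\in[\kappa,1/\kappa]$ such that, almost everywhere,
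\begin{equation}\label{eq:reg}
\int p_k\,d\mu_k=1,\qquad\int p_k\,d\mu_{k+1}=1,\qquad\int p_k\Delta_k\,d\mu_{k+1}=0 .
\end{equation}

\begin{Lemma}\label{lem:reg}
Under (I) there are $\kappa>0$ and $C$ with the following properties. The vector $\mu$ is $\kappa$-regular, and so is any tilt $\mu^t$ for small $|t|$. The event $\cE_n$ that $\hmu$ is $\kappa$-regular has probability at least $1-Ce^{-n/C}$.
\end{Lemma}

In the next three statements, $C$ depends only on $\kappa$, $K$, $d$ and $\|c\|_\infty$. They therefore apply to $\hmu$ on $\cE_n$ with deterministic constants.

\begin{Lemma}\label{lem:inv}
If $s_k\in L^2(\mu_k)$ for all $k$ and $\Sigma_2,\dots,\Sigma_K$ are nonsingular, then every measurable portfolio with $L\theta=0$ is null. If $\mu$ is $\kappa$-regular and $q\in\{1,2\}$, then $\|\theta\|_q\le C\|L\theta\|_q$ for all reduced $\theta\in L^q(R)$.
\end{Lemma}

\begin{Proposition}\label{prop:dual}
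If $\mu$ is $\kappa$-regular, then \eqref{eq:S} has a unique optimizer $\pi=\xi R$. There is a unique portfolio $\theta=(f,a)$ such that
\[
\xi=e^{L\theta-c},\qquad \mu_k(f_k)=0\ \ (k\ge2),\qquad\pi(a_k)=0\ \ (k<K).
\]
It satisfies $S(\mu)=\mu[\theta]$ and $\|\theta\|_\infty\le C$. In particular, $1/C\le\xi\le C$.
\end{Proposition}

\begin{Lemma}\label{lem:hedge}
If $\mu$ is $\kappa$-regular and $\eta$ is bounded, there is a unique portfolio $\vartheta=(u,b)\in L^2(R)$ that minimizes the variance-optimal criterion $\pi((\eta-L\vartheta)^2)$ and satisfies
\begin{equation}\label{eq:gauge}
\mu_k(u_k)=0\ \ (k\ge2),\qquad \pi(b_k)=\pi(\ep a_k)\ \ (k<K),\qquad\text{where }\ep=\eta-L\vartheta .
\end{equation}
Moreover $\|\vartheta\|_\infty\le C\|\eta\|_\infty$, and
\begin{equation}\label{eq:normal}
\E_\pi[\ep\mid x_k]=0,\qquad \E_\pi[\ep\Delta_k\mid x_{[k]}]=0 .
\end{equation}
\end{Lemma}

The conditions on $\pi(a_k)$ and $\pi(b_k)$ only fix a null portfolio. They are chosen so that the first-order effect of centering the samples cancels.

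\section{Limit Laws}\label{sec:limits}

\subsection{Potentials and linearization}
Theorem~\ref{thm:main} follows from the next expansion, which is proved in Section~\ref{sec:lin}.

\begin{Theorem}\label{thm:lin}
Suppose that (I) holds and $\|\eta\|_\infty\le1$. Let $\hmu$ be either the vector of empirical measures, on the event $\cE_n$, or a tilt $\mu^t$ with $|t|$ small. There is a quantity $\delta\le C$, with $\E\delta^2\le C/n$ in the first case and $\delta=O(|t|)$ in the second, such that
\begin{align}
\nh{\hat\theta-\theta}+\nh{\hat\xi-\xi}+\nh{\hat\vartheta-\vartheta}&\le C\delta,\label{eq:rate}\\
\Big|S(\hmu)-S(\mu)-\sum_k(\hmu_k-\mu_k)(f_k)\Big|&\le C\delta^2,\label{eq:value}\\
\Big|\hpi(\eta)-\pi(\eta)-\sum_k(\hmu_k-\mu_k)(u_k)\Big|&\le C\delta^2.\label{eq:price}
\end{align}
\end{Theorem}

\subsection{Variance estimation and efficiency}
Define
\[
\hat\sigma^2=\sum_k\frac n{n_k}\Var_{\hmu_k}(\hat f_k),\qquad \hat\sigma^2(\eta)=\sum_k\frac n{n_k}\Var_{\hmu_k}(\hat u_k).
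\]
If the means $\mu_k(s_k)$ are known to be equal, the sample means can serve as control variates. Let $\hat\gamma$ minimize $\sum_k\frac n{n_k}\Var_{\hmu_k}(\hat f_k-\gamma_k\cdot s_k)$ subject to $\sum_k\gamma_k=0$.

\begin{Proposition}\label{prop:var}
Suppose that (I) holds.
\begin{enumerate}
\item The estimators $\hat\sigma^2$ and $\hat\sigma^2(\eta)$ are consistent. The estimators $S(\hmu)$ and $\hpi(\eta)$ are asymptotically efficient in the nonparametric model.
\item In the submodel of equal means, $S(\hmu)-\sum_k\hat\gamma_k\cdot\hmu_k(s_k)$ is asymptotically efficient, with variance $\min_{\sum\gamma_k=0}\sum_k\lambda_k\Var_{\mu_k}(f_k-\gamma_k\cdot s_k)$. The same holds for $\hpi(\eta)$, with $u_k$ in place of $f_k$.
\end{enumerate}
\end{Proposition}

\subsection{Reducible marginals}

\begin{Proposition}\label{prop:reducible}
Let $s_k=\mathrm{id}$, and let the $\mu_k$ be compactly supported, absolutely continuous and increasing in convex order, with $\cC_k\subset\operatorname{int}\cC_{k+1}$. If some pair $(\nu_k,\nu_{k+1})$ is not irreducible, then $\liminf_n\P(\cM(\hmu)=\emptyset)\ge1/2$.
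\end{Proposition}

The proof is in Appendix~\ref{app:B}.

\subsection{Unbounded marginals}
We now drop all conditions on the supports and assume that the optimizer has Gibbs form.

\medskip\noindent\textbf{Assumption (G).} \emph{The maps $s_k\in L^2(\mu_k)$ have a common mean, $\Sigma_2,\dots,\Sigma_K$ are nonsingular, and $|c|\le\sum_kc_k(x_k)$ with $c_k\in L^1(\mu_k)$. There is a reduced portfolio $\theta=(f,a)\in L^1(R)$ such that $\xi=e^{L\theta-c}$ is the density of some $\pi\in\cM(\mu)$, and $\xi$ and all $\xi\Delta_k$ belong to $L^2(R)$.}
\medskip

Under (G) we have $\Delta_k=s_{k+1}-s_k$, so the operator $L$ is known. Put
\[
\hat D(\zeta)=\hmu[\zeta]+1-\hR(e^{L\zeta-c}).
\]
Let $\tilde\theta$ maximize $\hat D(\zeta)-n^{-1/2}\nh{\zeta}^2$ over the portfolios $\zeta$ that are reduced with respect to $\hmu$. This strictly concave finite-dimensional problem has a solution for every sample. The estimator is $\tilde S=\hat D(\tilde\theta)$.

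\begin{Theorem}\label{thm:unbounded}
Under (G), $\pi$ is optimal and $S(\mu)=\mu[\theta]$.
\begin{enumerate}
\item If $\theta\in L^2(R)$, then $\nh{\tilde\theta-\theta}\to0$ in probability and
\[
\sqrt n\,\big(\tilde S-S(\mu)\big)\convW\cN\Big(0,\sum_k\lambda_k\Var_{\mu_k}(f_k)\Big).
\]
\item If $f_k\notin L^2(\mu_k)$ for some $k$, then for every $M>0$ there is a tilt $\mu^t$, with equal means and $S(\mu^t)<\infty$ for small $|t|$, such that every estimator $\check S$ satisfies
\[
\liminf_{n\to\infty}\ \max_{t\in\{0,\,n^{-1/2}\}}\P_{\mu^t}\big(\sqrt n\,|\check S-S(\mu^t)|\ge M\big)\ge\tfrac13 .
\]
\end{enumerate}
\end{Theorem}

The proof is in Appendix~\ref{app:B}. We leave open the remaining case, in which all $f_k$ are square integrable but some $a_k$ is not.

\subsection{Proofs of the limit laws}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Feasibility follows from Lemma~\ref{lem:reg} and Proposition~\ref{prop:dual}. The linear terms in \eqref{eq:value} and \eqref{eq:price} are sums of independent sample means of bounded functions. The remainders satisfy $\E\delta^4\le C\E\delta^2\le C/n$, which proves part~1. They are also $O_p(1/n)$, so the classical central limit theorem gives parts 2 and~3.
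\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:var}]
Consistency of $\hat\sigma^2$ and $\hat\sigma^2(\eta)$ follows from \eqref{eq:rate} and the law of large numbers. So does the convergence of $\hat\gamma$ to the population minimizer $\gamma$, which is unique because $\Sigma_2,\dots,\Sigma_K$ are nonsingular.

Applied to tilts, \eqref{eq:value} gives $\frac d{dt}S(\mu^t)|_{t=0}=\sum_k\mu_k(h_kf_k)$. Bounded scores are dense in the tangent space, so the centered $f_k$ form the efficient influence function. By \eqref{eq:value}, $S(\hmu)$ is asymptotically linear with this influence function. It is therefore efficient \citep[Section~25.3]{vdV}.

In the submodel, the scores are those for which $\mu_k(h_ks_k)$ does not depend on $k$. The influence functions are then the centered functions $f_k-\gamma_k\cdot s_k$ with $\sum_k\gamma_k=0$, and the efficient one has the least variance. The corrected estimator has this influence function, because $\sum_k\hat\gamma_k\cdot\hmu_k(s_k)=\sum_k\hat\gamma_k\cdot(\hmu_k-\mu_k)(s_k)$. For $\hpi(\eta)$, use \eqref{eq:price}.
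\end{proof}

\section{Applications}\label{sec:app}

\subsection{Option prices under a calibrated model}
Let $s_k=\mathrm{id}$, so that $\pi$ is a martingale model for $d$ assets with the prescribed laws at $K$ dates. Digital and barrier options have discontinuous payoffs. They are covered by Theorem~\ref{thm:main} and Proposition~\ref{prop:var}.

\begin{Corollary}
Suppose that (I) holds, $\eta$ is bounded and $\sigma(\eta)>0$. Let $z$ be the $(1-\alpha/2)$-quantile of $\cN(0,1)$. Then the interval $\hpi(\eta)\pm z\hat\sigma(\eta)/\sqrt n$ covers $\pi(\eta)$ with probability tending to $1-\alpha$.
\end{Corollary}

Computing $\hat\sigma(\eta)$ takes one weighted least squares fit under $\hpi$.

\subsection{Entropic vector quantile regression}
Vector quantile regression \citep{CCG} couples a reference variable $U\sim\mu_1$ with a pair $(Z,Y)\sim\mu_2$ of covariates and responses. It maximizes $\E[U\cdot Y]$ subject to $\E[Z\mid U]=\E[Z]$. Duality and algorithms for its entropic version are studied by \citet{KWa,KWb}. That version is \eqref{eq:S} with $K=2$, $s_1=0$, $s_2(z,y)=z$ and $c=-u\cdot y/\varepsilon$. Here $\cC_1=\{0\}$ and the product measure is a martingale coupling, so (I) is easily checked.

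\begin{Corollary}
If $U$, $Z$ and $Y$ are bounded and $Z$ has a nonsingular covariance matrix, then Theorem~\ref{thm:main} holds for entropic vector quantile regression. The intercept and slope potentials $f_1$ and $a_1$ are estimated at rate $n^{-1/2}$ in $L^2(\hmu_1)$.
\end{Corollary}

\subsection{Gaussian marginals}
Let $\mu_1=\cN(0,A)$, $\mu_2=\cN(0,B)$ and $c=0$, with $A$ and $B-A$ positive definite. Put $G=(B-A)^{-1}$. The martingale coupling with an independent $\cN(0,B-A)$ increment (compare \citealt{BBBL}) has
\[
\log\xi(x,y)=\tfrac12x^\top Gx-\tfrac12y^\top(G-B^{-1})y+Gx\cdot(y-x)+\mathrm{const}.
\]
A Gaussian integral shows that $\xi\in L^q(R)$ whenever $(q-1)\rho<1$, where $\rho<1$ is the largest canonical correlation of the coupling. Hence (G) holds and $\theta\in L^2(R)$. Since $(G-B^{-1})B=GA$, Theorem~\ref{thm:unbounded} gives the following.

\begin{Corollary}
For these marginals, $\sqrt n\,(\tilde S-S(\mu))\convW\cN\big(0,\tfrac12(\lambda_1+\lambda_2)\operatorname{tr}[(GA)^2]\big)$.
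\end{Corollary}

\section{Proof of the Linearization}\label{sec:lin}

We prove Theorem~\ref{thm:lin} in five steps.
\begin{enumerate}
\item \emph{Residuals.} The population solution nearly satisfies the empirical constraints.
\item \emph{Potentials.} Strong concavity turns small residuals into a rate.
\item \emph{Value.} The remainder is quadratic in that rate.
\item \emph{Prices.} The hedged part of $\eta$ is priced exactly, and the rest is orthogonal to the first-order error.
\item \emph{Hedges.} The normal equations are stable.
\end{enumerate}
Both $\mu$ and $\hmu$ are $\kappa$-regular, so $\theta,\hat\theta,\vartheta,\hat\vartheta,\log\xi$ and $\log\hat\xi$ are bounded by $C$.

\subsection*{Step 1 -- Residuals of the population solution}
For $F\in L^2(R)$ and $I\subsetneq[K]$, define
\[
T_IF(x_I)=\int F\,d(\hR_{I^c}-R_{I^c}),\qquad QF=T_\emptyset F-\sum_k(\hmu_k-\mu_k)\Big(\int F\,dR_{-k}\Big).
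\]
For empirical measures,
\begin{equation}\label{eq:hoef}
\E\nh{T_IF}^2\le\|F\|_2^2/n,\qquad\E(QF)^2\le\|F\|_2^2/n^2 .
\end{equation}
To see this, let $F=\sum_{J\subset[K]}F_J$ be the Hoeffding decomposition under $R$. For $J\ne\emptyset$ the variables $\hR(F_J)$ are centered and uncorrelated, with variances $\|F_J\|_2^2/\prod_{k\in J}n_k$. Now $T_\emptyset F$ is their sum, and $QF$ is their sum over $|J|\ge2$. For general $I$, condition on the samples indexed by $I$ and apply the case $I=\emptyset$ to $F(x_I,\cdot)$. For a tilt and bounded $F$, expanding $\prod_k(1+th_k)$ gives $\|T_IF\|_\infty=O(|t|)$ and $QF=O(t^2)$.

Let $\mathcal F$ be the finite list of coordinates of the bounded functions
\[
s_k,\quad f_k,\quad u_k,\quad \xi,\quad \xi\Delta_k,\quad \xi a_k,\quad \xi b_k,\quad \xi\ep,\quad \xi\ep\Delta_k,\quad \xi\ep a_k,
\]
and set $\delta^2=\sum_{F\in\mathcal F}\big(|QF|+\sum_I\nh{T_IF}^2\big)$. Then $\delta$ has the properties stated in the theorem. The rest of the proof is deterministic.

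The vectors $m_k=\Delta_k-\hat\Delta_k$ are constant, and $|m_k|\le C\delta$. For any bounded portfolio $\zeta=(g,\beta)$,
\begin{equation}\label{eq:shift}
\hL\zeta=L\zeta-\sum_k\beta_k\cdot m_k .
\end{equation}
Since $\pi\in\cM(\mu)$, we have $\int\xi\,dR_{-k}=1$ and $\int\xi\Delta_k\,dR_{[k]^c}=0$. Therefore
\begin{equation}\label{eq:resid}
\hR(\xi L\zeta)-\hmu[\zeta]=\sum_k\hR\big(g_k\,T_{\{k\}}\xi\big)+\sum_k\hR\big(\beta_k\cdot T_{[k]}(\xi\Delta_k)\big).
\end{equation}
By \eqref{eq:normal}, $\hR(\xi\ep L\zeta)$ equals the same right-hand side with $\xi\ep$ in place of $\xi$. With \eqref{eq:shift} and the Cauchy--Schwarz inequality, this gives
\begin{equation}\label{eq:key}
\big|\hR(\xi\hL\zeta)-\hmu[\zeta]\big|+\big|\hR(\xi\ep\hL\zeta)\big|\le C\delta\,\nh{\hL\zeta},
\end{equation}
at first with $\nh{\zeta}$ on the right. The left-hand side does not change when $\zeta$ is replaced by its $\hmu$-reduced part, so Lemma~\ref{lem:inv} yields \eqref{eq:key} as stated. Splitting $\zeta$ into its reduced and null parts, the same lemma also gives
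\begin{equation}\label{eq:full}
\nh{\zeta}\le C\Big(\nh{\hL\zeta}+\sum_{k\ge2}|\hmu_k(g_k)|+\sum_{k<K}|\hpi(\beta_k)|\Big).
\end{equation}

\subsection*{Step 2 -- Rate for the potentials}
Put $\zeta=\hat\theta-\theta$, $w=\log(\hat\xi/\xi)$ and $z=\sum_ka_k\cdot m_k$. Then $|z|\le C\delta$, and \eqref{eq:shift} gives $\hL\zeta=w+z$. Since $\hpi\in\cM(\hmu)$, we have $\hR(\hat\xi\hL\zeta)=\hmu[\zeta]$. Hence \eqref{eq:key} shows that
\[
\hR\big((w+z)(\hat\xi-\xi)\big)\le C\delta\,\nh{w+z}.
\]
Both densities are bounded above and below, so $w(\hat\xi-\xi)\ge w^2/C$ and $|\hat\xi-\xi|\le C|w|$. It follows that $\nh w^2\le C\delta(\nh w+\delta)$, and thus
\begin{equation}\label{eq:w}
\nh w+\nh{\hat\xi-\xi}+\nh{\hL\zeta}\le C\delta .
\end{equation}
For $F\in\{a_k,b_k\}$ we deduce that
\begin{equation}\label{eq:crude}
|\hpi(F)-\pi(F)|\le C\nh{\hat\xi-\xi}+|T_\emptyset(\xi F)|\le C\delta .
\end{equation}
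By the normalization in Proposition~\ref{prop:dual}, $\hpi(\hat a_k-a_k)=-\hpi(a_k)=O(\delta)$, and $\hmu_k(\hat f_k-f_k)=-T_\emptyset f_k=O(\delta)$ for $k\ge2$. So \eqref{eq:full} gives $\nh{\hat\theta-\theta}\le C\delta$.

\subsection*{Step 3 -- Expansion of the value}
We have $S(\hmu)-\hmu[\theta]=\hmu[\zeta]=\hpi(w)+\hpi(z)$. By \eqref{eq:crude} and $\pi(a_k)=0$, the term $\hpi(z)=\sum_km_k\cdot\hpi(a_k)$ is $O(\delta^2)$. Moreover,
\[
\hpi(w)=\hR\big(w\hat\xi-\hat\xi+\xi\big)+1-\hR(\xi).
\]
The integrand equals $\xi(we^w-e^w+1)$ and is at most $Cw^2$ in absolute value. Also $1-\hR(\xi)=-Q\xi$, because $\int\xi\,dR_{-k}=1$ for every $k$. Both terms are therefore $O(\delta^2)$. Since $S(\mu)=\mu[\theta]$, this proves \eqref{eq:value}.

\subsection*{Step 4 -- Expansion of prices}
Write $\eta=L\vartheta+\ep$, so that $\pi(\eta)=\mu[\vartheta]$. By \eqref{eq:shift} and \eqref{eq:crude},
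\[
\hpi(L\vartheta)=\hmu[\vartheta]+\sum_km_k\cdot\hpi(b_k)=\hmu[\vartheta]+\sum_km_k\cdot\pi(b_k)+O(\delta^2).
\]
For the other part, $\hat\xi=\xi(1+w+O(w^2))$ and $w=\hL\zeta-z$ give
\[
\hpi(\ep)=\hR(\xi\ep)+\hR(\xi\ep\hL\zeta)-\sum_km_k\cdot\hR(\xi\ep a_k)+O(\delta^2).
\]
The first term equals $Q(\xi\ep)$ by \eqref{eq:normal}, so it is $O(\delta^2)$. The second is $O(\delta^2)$ by \eqref{eq:key} and \eqref{eq:w}. In the third, $\hR(\xi\ep a_k)=\pi(\ep a_k)+O(\delta)$. Adding the two displays,
\[
\hpi(\eta)=\hmu[\vartheta]+\sum_km_k\cdot\big(\pi(b_k)-\pi(\ep a_k)\big)+O(\delta^2).
\]
The sum vanishes by \eqref{eq:gauge}, which proves \eqref{eq:price}.

\subsection*{Step 5 -- Rate for the hedge}
Let $\chi=\hat\vartheta-\vartheta$ and $\hat\eta^\perp=\eta-\hL\hat\vartheta$. By \eqref{eq:shift}, $\hL\chi=\ep-\hat\eta^\perp+\sum_kb_k\cdot m_k$. Multiply this by $\hL\chi$ and integrate against $\hpi$. The empirical normal equations give $\hpi(\hat\eta^\perp\hL\chi)=0$, while \eqref{eq:key} and \eqref{eq:w} give $|\hpi(\ep\hL\chi)|\le C\delta\nh{\hL\chi}$. Hence $\nh{\hL\chi}\le C\delta$ and $\nh{\hat\eta^\perp-\ep}\le C\delta$. By \eqref{eq:gauge} and Step~2,
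\[
\hpi(\hat b_k-b_k)=\hpi(\hat\eta^\perp\hat a_k)-\hpi(b_k)=\pi(\ep a_k)-\pi(b_k)+O(\delta)=O(\delta).
\]
Finally, $\hmu_k(\hat u_k-u_k)=-T_\emptyset u_k$ for $k\ge2$. So \eqref{eq:full} gives $\nh\chi\le C\delta$, and \eqref{eq:rate} is proved. \qed

\appendix
\section{Omitted proofs of Section~\ref{sec:prelim}}\label{app:A}

\begin{proof}[Proof of Lemma~\ref{lem:reg}]
Fix $k<K$, and let $X\sim\nu_k$ and $Y\sim\nu_{k+1}$. Note that $0\in\cC_k$, and that $\Sigma_{k+1}$ is nonsingular because $\cC_{k+1}$ has an interior point.

\emph{(a) Strict convex order.} We claim that
\begin{equation}\label{eq:strict}
\E\phi(X)<\E\phi(Y)\quad\text{for every convex $\phi:\R^d\to\R$ that is not affine on $\cC_{k+1}$.}
\end{equation}
The weak inequality holds because a martingale coupling exists. Suppose that equality holds, and let $\nabla\phi$ be a Borel choice of subgradient. Then $\Phi(x,y)=\phi(y)-\phi(x)-\nabla\phi(x)\cdot(y-x)\ge0$ has integral zero under every martingale coupling. It is Lipschitz in $y\in\cC_{k+1}$, uniformly in $x\in\cC_k$.

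Let $y_0\in\operatorname{supp}\nu_{k+1}$ and $\varepsilon>0$. Then $\Phi>0$ on $\{\Phi(\cdot,y_0)>\varepsilon\}\times B$ for a small ball $B$ around $y_0$. By irreducibility, $\{\Phi(\cdot,y_0)>\varepsilon\}$ is $\nu_k$-null. Letting $y_0$ run through a countable dense set, we find an $x$ with $\Phi(x,\cdot)=0$ on $\operatorname{supp}\nu_{k+1}$. By convexity $\Phi(x,\cdot)=0$ on $\cC_{k+1}$, so $\phi$ is affine there.

\emph{(b) A bounded density.} Partition $\R^d$ into half-open cubes $B_j$ of side $\varepsilon$, and let $Y_\varepsilon$ be the conditional mean of $Y$ given its cube. We claim that $(1+\varepsilon)X$ precedes $Y_\varepsilon$ in convex order for small $\varepsilon$. Otherwise, along a sequence $\varepsilon\to0$, there are convex functions $\phi_\varepsilon$ with $\E\phi_\varepsilon((1+\varepsilon)X)>\E\phi_\varepsilon(Y_\varepsilon)$.

Fix a compact convex set $A\subset\operatorname{int}\cC_{k+1}$ with $\cC_k\subset\operatorname{int}A$, and let $r>0$ be its distance to $\partial\cC_{k+1}$. For small $\varepsilon$, each of the following changes preserves the strict inequality.
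\begin{itemize}
\item Subtract a tangent at $0$, so that $\phi_\varepsilon\ge0=\phi_\varepsilon(0)$.
\item Replace $\phi_\varepsilon$ by the supremum of all its tangents at points of $A$.
\item Rescale so that the largest slope of these tangents is $1$.
\end{itemize}
Now $\phi_\varepsilon$ is nonnegative and $1$-Lipschitz. Following a tangent of slope $1$ shows that $\max_{\cC_{k+1}}\phi_\varepsilon\ge r$. A subsequence converges locally uniformly to a convex $\phi\ge0$ with $\phi(0)=0$, $\max_{\cC_{k+1}}\phi\ge r$ and $\E\phi(X)\ge\E\phi(Y)$. As $0$ is interior to $\cC_{k+1}$, this $\phi$ is not affine there, contradicting \eqref{eq:strict}.

Fix such an $\varepsilon$. By Strassen's theorem there are transition probabilities $P(x,j)$ with $\E P(X,j)=\nu_{k+1}(B_j)$ and $\sum_jP(x,j)\,\E[Y\mid Y\in B_j]=(1+\varepsilon)x$. Only finitely many cubes have positive mass, so $q(x,y)=P(x,j)/\nu_{k+1}(B_j)$ for $y\in B_j$ defines a bounded function. Then
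\[
p_k=\frac{q(\bar s_k,\bar s_{k+1})+\varepsilon}{1+\varepsilon}
\]
is bounded above and below and satisfies \eqref{eq:reg}.

\emph{(c) Perturbation.} Let $\tau_k=s_k-\hmu_k(s_k)$, and define the errors
\[
\rho_1(x_k)=1-\int p_k\,d\hmu_{k+1},\quad \rho_2(x_{k+1})=1-\int p_k\,d\hmu_k,\quad \rho_3(x_k)=\tau_k-\int p_k\tau_{k+1}\,d\hmu_{k+1}.
\]
They satisfy $\hmu_k(\rho_1)=\hmu_{k+1}(\rho_2)$ and $\hmu_k(\rho_3)=\hmu_{k+1}(\rho_2\tau_{k+1})$. Using these two identities, direct integration shows that
\[
\hat p_k=p_k+\rho_1+\rho_2-\hmu_k(\rho_1)+\big(\rho_3-\hmu_k(\rho_3)\big)^\top\hat\Sigma_{k+1}^{-1}\tau_{k+1}
\]
satisfies \eqref{eq:reg} for $\hmu$. Hence $\hmu$ is regular, with a smaller $\kappa$, once $\hat\Sigma_{k+1}-\Sigma_{k+1}$ and the $\rho_i$ are uniformly smaller than a fixed constant. For a tilt they are $O(|t|)$. For samples, apply Hoeffding's inequality at each of the $O(n)$ sample points, conditionally on that point. A union bound gives failure probability at most $Cne^{-n/C}$, which has the required form after enlarging $C$.
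\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:inv}]
Both claims follow by induction on $K$, the case $K=1$ being trivial.

If $L\theta=0$, then for almost every $x_{[K-1]}$ the function $f_K+a_{K-1}(x_{[K-1]})\cdot\bar s_K$ is $\mu_K$-a.e.\ constant. Comparing two values of $x_{[K-1]}$ and using that $\Sigma_K$ is nonsingular, we see that $a_{K-1}$ is constant. After subtracting a null portfolio, $a_{K-1}=0$ and $f_K=0$, and the induction hypothesis applies.

Now let $\theta$ be reduced. We have
\[
\int(L\theta)\,\bar s_K\,d\mu_K=\mu_K(f_K\bar s_K)+\Sigma_Ka_{K-1}.
\]
Since $R(a_{K-1})=0$, centering under $R$ recovers $\Sigma_Ka_{K-1}$. Hence $\|a_{K-1}\|_q\le C\|L\theta\|_q$. Next, $L\theta-a_{K-1}\cdot\Delta_{K-1}=\ell+f_K$, where $\ell$ is the payoff of the portfolio restricted to the first $K-1$ dates. Integrating over $x_K$ recovers $\ell$. So $\|\ell\|_q+\|f_K\|_q\le C\|L\theta\|_q$, and the induction hypothesis applies to $\ell$.
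\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:dual}]
Let $p=\prod_kp_k$. Then $1/C\le p\le C$, and the Markov law $P=pR$ belongs to $\cM(\mu)$.

\emph{Existence.} For integrable portfolios, put
\[
D(\theta)=\mu[\theta]+1-R(e^{L\theta-c})=R\big(p\,L\theta+1-e^{L\theta-c}\big).
\]
The last integrand is at most $C-|L\theta|/C$. By Lemma~\ref{lem:inv}, reduced portfolios with $D(\theta)\ge D(0)-1$ satisfy $\|\theta\|_1\le C$. By the theorem of \citet{Kom}, an $L^1$-bounded sequence has a subsequence whose Ces\`aro means converge a.e.\ to an integrable limit. Apply this to a reduced maximizing sequence. By concavity and Fatou's lemma, the limit maximizes $D$. Let $\theta$ be its reduced part, so that $\|\theta\|_1\le C$, and let $\xi=e^{L\theta-c}$. Differentiating $D$ along bounded portfolios shows that $\pi=\xi R\in\cM(\mu)$.

\emph{Upper bound on $f_k$.} We have $\E_P[\xi/p\mid x_k]=1$, so Jensen's inequality gives $\E_P[L\theta\mid x_k]\le C$. The terms $a_l\cdot\Delta_l$ with $l\ge k$ have conditional mean zero. In the remaining terms other than $f_k$, the functions $f_l$ and $a_l$ do not depend on $x_k$, so their conditional means are bounded by $C\|\theta\|_1$. Thus $f_k\le C$.

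\emph{Bound on $a_k$.} Put $V_K=-c$ and, for $k<K$,
\[
V_k(x_{[k]})=\log\int\exp\big(f_{k+1}+V_{k+1}+a_k\cdot\Delta_k\big)\,d\mu_{k+1}.
\]
Under $\pi$, the conditional density of $x_{k+1}$ given $x_{[k]}$ is proportional to this integrand. The martingale property says that $a_k(x_{[k]})$ is a critical point of the right-hand side, viewed as a convex function of $a_k$. It is therefore a minimizer.

Suppose that $|V_{k+1}|\le C$. Comparison with $a_k=0$ gives $V_k\le C$. Jensen's inequality under $p_k(x_k,\cdot)\mu_{k+1}$ gives $V_k\ge-C$, by \eqref{eq:reg} and $\|f_{k+1}\|_1\le C$. By backward induction, $|V_k|\le C$ for all $k$.

Since $t_+\le e^t$, it follows that $\int(a_k\cdot\Delta_k)_+\,d\mu_{k+1}\le C$. Because $a_k\cdot\Delta_k$ has mean zero under $p_k(x_k,\cdot)\mu_{k+1}$, also $\int|a_k\cdot\Delta_k|\,d\mu_{k+1}\le C$. Therefore
\[
\kappa|a_k|^2\le\int(a_k\cdot\Delta_k)^2\,d\mu_{k+1}\le C|a_k|,
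\]
and so $|a_k|\le C$.

\emph{Conclusion.} Now $1=\int\xi\,dR_{-k}\le Ce^{f_k}$, which gives $f_k\ge-C$. For any $\pi'\in\cM(\mu)$,
\[
\pi'(c)+\KL(\pi'\mid R)=\mu[\theta]+\KL(\pi'\mid\pi).
\]
So $\pi$ is the unique optimizer and $S(\mu)=\mu[\theta]$. Adding a bounded null portfolio achieves $\pi(a_k)=0$, and uniqueness of $\theta$ follows from Lemma~\ref{lem:inv}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:hedge}]
By Lemma~\ref{lem:inv} and $1/C\le\xi\le C$, the payoffs of square integrable portfolios form a closed subspace of $L^2(\pi)$. Let $L\vartheta$ be the projection of $\eta$ onto it, with $\vartheta$ reduced. Then $\|\vartheta\|_2\le C\|\eta\|_\infty$, and orthogonality is exactly \eqref{eq:normal}. By the martingale property, these equations read
\begin{align*}
u_k&=\E_\pi\Big[\eta-\sum_{l\ne k}u_l-\sum_{l<k}b_l\cdot\Delta_l\,\Big|\,x_k\Big],\\
\E_\pi[\Delta_k\Delta_k^\top\mid x_{[k]}]\,b_k&=\E_\pi\Big[\Big(\eta-\sum_lu_l\Big)\Delta_k\,\Big|\,x_{[k]}\Big].
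\end{align*}
In the first equation, $u_l$ and $b_l$ do not depend on $x_k$, and $\xi\le C$. Hence $|u_k|\le C\|\eta\|_\infty$. In the second, the matrix dominates $\Sigma_{k+1}/C$, so $|b_k|\le C\|\eta\|_\infty$. A unique null portfolio, of size at most $C\|\eta\|_\infty$, then enforces \eqref{eq:gauge} without changing $\ep$.
\end{proof}

\section{Omitted proofs of Section~\ref{sec:limits}}\label{app:B}

\begin{proof}[Proof of Proposition~\ref{prop:reducible}]
By part (b) of the proof of Lemma~\ref{lem:reg}, \eqref{eq:strict} yields a martingale coupling with positive density, and hence irreducibility. So there is a convex $\phi$, not affine on $\cC_{k+1}$, with $\nu_k(\phi)=\nu_{k+1}(\phi)$.

This $\phi$ does not coincide $\nu_{k+1}$-a.e.\ with an affine function $\ell$. Otherwise $\phi\le\ell$ on $\cC_{k+1}$, with strict inequality in the interior, and then $\nu_k(\phi)<\nu_k(\ell)=\nu_{k+1}(\phi)$.

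Translates of $\phi$ by bounded vectors form a Donsker class on the supports, and $\phi$ is differentiable almost everywhere. By \citet[Example~19.7 and Lemma~19.24]{vdV}, for $l\in\{k,k+1\}$,
\[
\hat\nu_l(\phi)-\nu_l(\phi)=(\hmu_l-\mu_l)\big(\phi(\bar s_l)-\nu_l(\nabla\phi)\cdot\bar s_l\big)+o_p(n^{-1/2}).
\]
Thus $\sqrt n\,(\hat\nu_{k+1}(\phi)-\hat\nu_k(\phi))$ has a nondegenerate centered normal limit. When this quantity is negative, $\cM(\hmu)=\emptyset$ by Jensen's inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unbounded}]
\emph{Weak duality.} Let $\mu^t$ be a tilt with equal means and product measure $R^t$. Let $\pi'=qR^t\in\cM(\mu^t)$ have finite entropy. Pointwise,
\[
q\,L\theta\le q(c+\log q)-q+\xi .
\]
So $\sum_ka_k\cdot\Delta_k$ has a $\pi'$-integrable positive part. A discrete-time martingale transform whose terminal value has an integrable positive or negative part is a martingale \citep[Theorem~5.14]{FS}. Hence $\pi'(L\theta)=\mu^t[\theta]$, and
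\begin{equation}\label{eq:weak}
S(\mu^t)\ge\mu^t[\theta]+1-R^t(\xi)=\mu[\theta]+t\sum_k\mu_k(h_kf_k)+O(t^2).
\end{equation}
For $t=0$ and $q=\xi$ the pointwise inequality is an equality. So $\pi$ is optimal and $S(\mu)=\mu[\theta]$.

\medskip\emph{Part 1.} Add a null portfolio of $\mu$ to $\theta$ to obtain a portfolio $\theta_n$ that is reduced with respect to $\hmu$. By \eqref{eq:hoef}, its coefficients are $O_p(n^{-1/2})$. Therefore $L\theta_n=L\theta$, $\nh{\theta_n-\theta}=o_p(1)$ and $\hmu[\theta_n]=\hmu[\theta]+O_p(1/n)$. Since $1-\hR(\xi)=-Q\xi=O_p(1/n)$, we get
\begin{equation}\label{eq:oracle}
\hat D(\theta_n)=\hmu[\theta]+O_p(1/n).
\end{equation}

Let $\zeta=\tilde\theta-\theta_n$ and $\psi(t)=e^t-1-t$. Let $r$ be the portfolio with entries $T_{\{k\}}\xi$ and $T_{[k]}(\xi\Delta_k)$, so that $\nh r=O_p(n^{-1/2})$ by \eqref{eq:hoef}. By \eqref{eq:resid},
\begin{equation}\label{eq:incr}
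\hat D(\tilde\theta)-\hat D(\theta_n)=-\langle r,\zeta\rangle_{\hR}-\hR\big(\xi\psi(L\zeta)\big).
\end{equation}
Comparing the penalized objective at $\tilde\theta$ and at $\theta_n$ gives
\begin{equation}\label{eq:basic}
\sqrt n\,\hR\big(\xi\psi(L\zeta)\big)+\nh\zeta^2\le-\big\langle\sqrt n\,r+2\theta_n,\ \zeta\big\rangle_{\hR}.
\end{equation}
Hence $\nh\zeta=O_p(1)$ and $\hR(\xi\psi(L\zeta))=o_p(1)$. For every $\varepsilon>0$ we have $|t|\le\varepsilon+C_\varepsilon\psi(t)$, and so $\hR(\xi|L\zeta|)=o_p(1)$.

Let $H$ be the Hilbert space of portfolios in $L^2(R)$, and let $V$ be the set of $v\in H$ with $\langle v,\zeta\rangle_{\hR}=o_p(1)$. We claim that $V=H$. The subspace $V$ is closed, because $\E\nh v^2=\|v\|_2^2$ and $\nh\zeta=O_p(1)$. It contains two families.
\begin{itemize}
\item It contains the constant portfolios whose first static entry is zero, because $\zeta$ is reduced with respect to $\hmu$.
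\item For bounded $F$, it contains the portfolio $v_F$ with entries $\int\xi F\,dR_{-k}$ and $\int\xi F\Delta_k\,dR_{[k]^c}$. Indeed, \eqref{eq:hoef} gives $\langle v_F,\zeta\rangle_{\hR}=\hR(\xi F\,L\zeta)+O_p(n^{-1/2})$.
\end{itemize}
If $v\perp V$, then $v$ is reduced and $R(\xi F\,Lv)=0$ for all bounded $F$. So $Lv=0$, and $v=0$ by Lemma~\ref{lem:inv}. This proves the claim. In particular, $\langle\theta_n,\zeta\rangle_{\hR}=o_p(1)$.

Next we show that $\sqrt n\,\langle r,\zeta\rangle_{\hR}=o_p(1)$. Each coordinate of $r$ has the form $T_IF$ with $F\in L^2(R)$. Approximate $F$, within $\varepsilon$ in $L^2(R)$, by a finite sum of products $F'(x_I)F''(x_{I^c})$. By \eqref{eq:hoef}, the approximation error contributes $\varepsilon\,O_p(1)$, uniformly in $\varepsilon$. Each product contributes
\[
\sqrt n\,(\hR-R)(F'')\cdot\langle F',\zeta\rangle_{\hR}=O_p(1)\,o_p(1),
\]
where $F'$ is viewed as an element of $H$ with one nonzero coordinate. Letting $\varepsilon\to0$ proves the assertion.

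The right-hand side of \eqref{eq:basic} is therefore $o_p(1)$, and so are both terms on the left. This gives $\nh{\tilde\theta-\theta}=o_p(1)$. By \eqref{eq:oracle} and \eqref{eq:incr}, $\tilde S=\hmu[\theta]+o_p(n^{-1/2})$, and the central limit theorem applies.

\medskip\emph{Part 2.} Let $W\subset L^1(\pi)$ consist of the functions $\alpha+\sum_k\beta_k(x_{[k]})\cdot\Delta_k$ with $\alpha$ constant and $\beta_k$ bounded. Let $\mathcal U$ be its annihilator in $L^\infty(\pi)$. For $F\in\mathcal U$ and small $|t|$, the law $(1+tF)\pi$ is a martingale law. Its marginals form the tilt with $h_k=\E_\pi[F\mid x_k]$. This tilt has equal means and $S(\mu^t)<\infty$.

We claim that, on these scores $h$, the functional $\sum_k\mu_k(h_kf_k)$ is unbounded with respect to the $L^2$ norm. Otherwise there are $g_k\in L^2(\mu_k)$ such that $Z=\sum_k(f_k-g_k)$ satisfies $\pi(FZ)=0$ for all $F\in\mathcal U$. By the Hahn--Banach theorem, $Z$ is the $L^1(\pi)$ limit of elements $\alpha^j+\sum_k\beta_k^j\cdot\Delta_k$ of $W$. Taking conditional expectations, we see that $\alpha^j$ converges and that each increment $\beta_k^j\cdot\Delta_k$ converges in $L^1(\pi)$. For almost every $x_{[k]}$, the map $\beta\mapsto\E_\pi[|\beta\cdot\Delta_k|\mid x_{[k]}]$ is a norm on $\R^d$, since $\xi>0$ and $\Sigma_{k+1}$ is nonsingular. So $\beta_k^j$ converges a.e.\ along a subsequence, and $Z=\alpha+\sum_k\beta_k\cdot\Delta_k$ with measurable $\beta_k$. By Lemma~\ref{lem:inv}, each $f_k-g_k$ is then an affine function of $s_k$. Hence all $f_k$ are square integrable, a contradiction.

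We may thus choose such an $h$ with $\sum_k\|h_k\|_2^2/\lambda_k\le1/4$ and $\sum_k\mu_k(h_kf_k)\ge3M$. Take $t=n^{-1/2}$. By \eqref{eq:weak}, $\sqrt n\,(S(\mu^t)-S(\mu))>2M$ for large $n$. The $\chi^2$-divergence between the laws of the data under $\mu^t$ and under $\mu$ is
\[
\prod_k\big(1+\|h_k\|_2^2/n\big)^{n_k}-1\le e^{1/4}-1+o(1).
\]
Their total variation distance is at most half the square root of this, so it is eventually below $1/3$. The two error probabilities therefore sum to at least $2/3$.
\end{proof}

\end{document}
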